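# Near-optimal Karhunen–Loève expansions in Banach spaces from point evaluations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bay and Croix expand a Gaussian vector in a Banach space by conditioning on a greedy sequence of functionals, and prove that the expansion converges. We show that the sequence can be chosen so that, for every $n$, the expected norm error after $(1+\varepsilon)n$ terms is at most $C_\varepsilon$ times that of the best approximation of rank $n$. The functionals can be taken from any norming set, for example the point evaluations on $C(T)$. No smoothness or decay is assumed, and the statement fails for $\varepsilon=0$. The greedy rule does not have this property, and we determine the exponent it loses. We also show that function values are as powerful as arbitrary linear information for Gaussian average-case $L_p$-approximation, for all $1\le p\le\infty$.

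## 1. Introduction

### 1.1 Setting

Let $E$ be a real separable Banach space. All Gaussian vectors are centred, and $C$ denotes universal constants. Let $X$ be a Gaussian vector in $E$ with law $\gamma$, covariance operator $R:E^*\to E$ and Cameron–Martin space $H(\gamma)$.

Let $f_1,f_2,\ldots\in E^*$ be such that the variables $f_k(X)$ are linearly independent. Gram–Schmidt orthogonalization gives $h_k^*\in\operatorname{span}(f_1,\dots,f_k)$ such that the $h_k^*(X)$ are independent and standard normal. Put
$$h_k=Rh_k^*,\qquad P_mx=\sum_{k\le m}h_k^*(x)h_k .$$
Then $P_mX=\mathbb E[X\mid f_1(X),\dots,f_m(X)]$. We write $R_m$ for its covariance operator.

Bay and Croix [BC] choose each $f_k$ in the unit ball $B_{E^*}$ so as to maximize the residual variance. When $\dim H(\gamma)=\infty$, their main theorem and its corollaries give
$$(h_k)\text{ is an orthonormal basis of }H(\gamma),\qquad P_mX\to X\ \text{a.s.},\qquad \|R-R_m\|\to0. \tag{KL}$$

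In a Hilbert space the Karhunen–Loève expansion has a further property: its truncations are optimal. We seek this property in Banach spaces. Say that a Gaussian vector has *rank at most $n$* if it takes values in a fixed subspace of dimension at most $n$. Put
$$\sigma(Y)=\sup_{f\in B_{E^*}}\|f(Y)\|_2,$$
so that $\sigma(X-P_mX)^2=\|R-R_m\|$. The two benchmarks are
$$\ell_n(X)=\inf_Z\mathbb E\|X-Z\|,\qquad d_n(X)=\inf_Z\sigma(X-Z),$$
where $Z$ is jointly Gaussian with $X$ and has rank at most $n$. Up to indexing and the choice of moment, the $\ell_n$ are the $\ell$-numbers studied in [LL, KL].

A set $D\subset B_{E^*}$ is *norming* if $\|x\|=\sup_{f\in D}|f(x)|$ for all $x$. Examples are the extreme points of $B_{E^*}$ and the point evaluations on $C(T)$. In the latter case $P_mX$ is the kriging predictor. For finite $S\subset E^*$ put
$$X^S=X-\mathbb E[X\mid f(X),\,f\in S],\qquad g_m(X)=\inf_{S\subset D,\ |S|\le m}\mathbb E\|X^S\|.$$
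For $m\ge n\ge1$ we write
$$\kappa=\kappa(m,n)=\frac{m+1}{m-n+1}.$$

### 1.2 Previous results

**The covariance error.** The rule of [BC] is the greedy algorithm of reduced basis theory. It preserves polynomial decay rates of $d_n$ [B+, DPW]. Winkle, Steinwart and Haasdonk [WSH1] applied this to Gaussian conditioning.

Without a decay assumption, Neumayer, Pozharska and Ullrich [NPU] obtain $\sigma(X-P_mX)\le16d_n$ along a weak greedy sequence, for $m=\lceil4n\log_2(2+d_0/d_n)\rceil$. For sets chosen separately for each $m$, Neumayer and Ullrich [NU, Theorem 2.1] proved the sharp bound
$$\inf_{S\subset A,\ |S|\le m}\ \sup_{a\in A}\operatorname{dist}(a,\operatorname{span}S)\le\kappa\inf_{\dim V\le n}\ \sup_{a\in A}\operatorname{dist}(a,V) \tag{1}$$
for every bounded subset $A$ of a Hilbert space.

**The norm error.** The best general results that I know lose a factor $\sqrt n$.

- By [WSH2], if $\sigma(X-P_mX)=O(m^{-\alpha})$ with $\alpha>1/2$, then $\|X-P_mX\|=O(m^{1/2-\alpha})$ with high probability.
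- The sampling projections of Krieg, Pozharska, Ullrich and Ullrich [KPUU] give $g_{2n}\le C\sqrt n\,\ell_n$.

For stationary fields satisfying a spectral moment condition, Wang, Tuo and Wu [WTW] bound the uniform error by $\sigma(X-P_mX)$ times a logarithmic factor.

In the $L_2$ norm, point evaluations are known to attain the optimal average-case rate [HWW]. The matrix version holds with the factor $\sqrt\kappa$ [GS]. Novak and Woźniakowski [NW] left the case $p\ne2$ open.

### 1.3 New results

**Theorem A.** For each $0<\varepsilon\le1$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, with the following property. Let $\dim H(\gamma)=\infty$ and let $D$ be any norming set. Then there is a sequence $(f_k)$ in $D$ for which (KL) holds and
$$\mathbb E\|X-P_mX\|\le C_\varepsilon\,\ell_n(X)\qquad\text{for all }n\ge1,\ m\ge\lfloor(1+\varepsilon)n\rfloor. \tag{2}$$
There is also a sequence in $D$ for which (KL) holds and
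$$\|R-R_m\|^{1/2}\le C_\varepsilon\,d_n(X)\qquad\text{for all }n\ge1,\ m\ge\lfloor(1+\varepsilon)n\rfloor. \tag{3}$$
A single sequence satisfies both inequalities for $m\ge2\lfloor(1+\varepsilon)n\rfloor$.

For example, if $\ell_n\asymp n^{-\alpha}(\log n)^\beta$, then $\mathbb E\|X-P_nX\|\asymp\ell_n$, with no logarithmic loss. Inequality (3) reduces the logarithmic oversampling known for nested designs to $1+\varepsilon$.

The main step is the following bound for a single budget $m$.

**Theorem B.** Let $m\ge n\ge1$. For every $X$ and every norming set $D$:

(a) $\displaystyle g_m(X)\le C\kappa\Big(1+\sqrt{\kappa/\log(m-n+2)}\Big)\,\ell_n(X)$;

(b) $g_{2m}(X)\le\kappa\,\ell_n(X)$.

In the other direction:

(c) There is a Gaussian vector in some $\ell_\infty^N$, with $D$ the coordinate functionals, such that $g_m(X)\ge\frac19\kappa\,\ell_n(X)>0$.

Thus, for fixed $\varepsilon\le1$ and large $n$, the worst ratio $g_{\lfloor(1+\varepsilon)n\rfloor}/\ell_n$ is of exact order $1/\varepsilon$. Part (c) also shows that (2) fails for $\varepsilon=0$.

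**Theorem C.** Let $(T,\mu)$ be $\sigma$-finite and $1\le p\le\infty$. Let $E$ be a separable Banach space of measurable functions on $T$ such that point evaluations and the natural map $E\to L_p(\mu)$ are continuous. Define $\ell_n$ and $g_m$ with $D$ the point evaluations and with the error
$$\nu_p(Y)=(\mathbb E\|Y\|_{L_p}^p)^{1/p}\quad(p<\infty),\qquad \nu_\infty(Y)=\mathbb E\|Y\|_{L_\infty}.$$
Then $g_m\le\kappa\ell_n$ for $p<\infty$, and Theorem B(a),(b) hold for $p=\infty$. If all $\ell_n$ are positive, one sequence of points satisfies $\nu_p(X-P_mX)\le C_\varepsilon\ell_n$ for all $n\geq 1$ and $m\ge\lfloor(1+\varepsilon)n\rfloor$.

For a Gaussian measure, adaptive or nonlinear algorithms using $n$ linear measurements cannot beat $\ell_n$ [TWW]. Since Gaussian moments are equivalent, Theorem C shows that the average-case power function of [NW] equals $1$ for every rate and every $p\in[1,\infty]$.

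Finally, Theorem A requires a change of selection rule.

**Theorem D.** Let $\alpha>0$ and $\alpha'=2\alpha^2/(2\alpha+1)$. If $\ell_n(X)=O(n^{-\alpha})$, the greedy expansion of [BC] satisfies $\mathbb E\|X-P_mX\|=O(m^{-\alpha'})$. There is an $X$ with $\ell_n(X)=O(n^{-\alpha})$ for which every greedy expansion satisfies
$$\mathbb E\|X-P_mX\|\ge c_\alpha\,m^{-\alpha'}\big(\log(m+1)\big)^{-\alpha/(2\alpha+1)},\qquad c_\alpha>0 .$$

Note that $\alpha-\frac12<\alpha'<\alpha$.

**Method and limitations.** Selection by maximal volume is classical, and Lemma 3 below is a weighted variant of the argument of [NU]. There are two main new ingredients. The first is a volume functional adapted to Talagrand's partitions (§4). The second is a general procedure that turns separate designs into one sequence (§5).

The theorems assert existence and do not give a fast algorithm. The proof gives $C_\varepsilon\le\exp(C\varepsilon^{-1}\log^2(2/\varepsilon))$, whereas the lower bound has order $1/\varepsilon$. I do not know whether the square-root term in Theorem B(a) can be removed.

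## 2. Preliminaries

Write $Y\preceq Z$ if $\|f(Y)\|_2\le\|f(Z)\|_2$ for all $f\in E^*$. We use the following standard results.

* **Anderson's inequality** [Bo, §3.3]. If $Y\preceq Z$, then $\mathbb Eq(Y)\le\mathbb Eq(Z)$ for every continuous seminorm $q$.
* **Concentration** [BLM, Theorem 5.6]. If $G$ is the Euclidean norm of a standard Gaussian vector in $\mathbb R^d$, then $\mathbb P(G>\sqrt d+t)\le e^{-t^2/2}$ for $t\geq0$.

Let $(y_x)_{x\in K}$ be a finite Gaussian family, with $\rho(x,x')=\|y_x-y_{x'}\|_2$ and $w=\mathbb E\max_xy_x$.

* **Sudakov–Fernique** [V, Theorem 7.2.11]. If a Gaussian family $(z_x)$ satisfies $\|z_x-z_{x'}\|_2\le\rho(x,x')$ for all $x,x'$, then $\mathbb E\max_xz_x\le w$.
* **Sudakov minoration** [V, §7.4]. If $K$ contains $N$ points at mutual distances greater than $\theta$, then $\theta\sqrt{\log N}\le C_0w$, with $C_0$ universal.
* **Majorizing measure theorem** [T, Theorem 2.4.1]. There are successively finer partitions $\mathcal B_i$ of $K$ with $\mathcal B_0=\{K\}$, $|\mathcal B_i|\le2^{2^i}$ and
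$$\sum_{i\ge0}2^{i/2}\operatorname{diam}_\rho B_i(x)\le Cw\qquad(x\in K). \tag{4}$$
Here $B_i(x)$ is the cell of $\mathcal B_i$ containing $x$.

To treat all error criteria at once, call a map $\nu$ from Gaussian vectors in $E$ to $[0,\infty)$ a *gauge* if

1. $Y\preceq Z$ implies $\nu(Y)\le\nu(Z)$;
2. $\nu(tY)=|t|\nu(Y)$, and $\nu(Y+Z)\le\nu(Y)+\nu(Z)$ for jointly Gaussian $Y,Z$.

The maps $\mathbb E\|\cdot\|$, $\sigma$ and $\nu_p$ are gauges. For $p<\infty$ this follows from Fubini's theorem, which gives
$$\nu_p(Y)=c_p\Big(\int_T\|Y(t)\|_2^p\,d\mu(t)\Big)^{1/p}. \tag{5}$$
Define $\ell_n^\nu$ and $g_m^\nu$ by using $\nu$ in place of $\mathbb E\|\cdot\|$.

Let $\mathcal H_X$ be the closure of $\{f(X):f\in E^*\}$ in $L^2(\Omega)$. The map $\xi\mapsto\mathbb E[\xi X]$ is an isometry of $\mathcal H_X$ onto $H(\gamma)$. Orthogonal projections are denoted by $\pi$.

Let $V$ be a finite-dimensional space of variables jointly Gaussian with $Y$, with orthonormal basis $(\xi_i)$. Put
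$$Y^V=Y-\sum_i\xi_i\,\mathbb E[\xi_iY],\qquad\text{so that}\qquad f(Y^V)=(I-\pi_V)f(Y).$$
The map $Y\mapsto Y^V$ is linear and does not increase rank. If $V\subset W$, then $Y^W\preceq Y^V\preceq Y$. Also $X^S=X^W$ for $W=\operatorname{span}\{f(X):f\in S\}$.

**Lemma 1.** Let $\nu$ be a gauge and let $S,S'\subset E^*$ be finite.

(i) $\ell_n^\nu(X)=\inf\{\nu(X^V):V\subset\mathcal H_X,\ \dim V\le n\}$.

(ii) If $Ax=\sum_{f\in S}f(x)z_f$ with $z_f\in E$, then $\ell^\nu_n(X^S)\le\ell^\nu_n(X-AX)$. In particular, $\ell^\nu_n(X^S)\le\ell^\nu_n(X)$.

(iii) $(X^S)^{S'}=X^{S\cup S'}$ and $\ell^\nu_n(X^S)\ge\ell^\nu_{n+|S|}(X)$.

*Proof.* (i) The vector $X-X^V$ has rank at most $\dim V$. Conversely, given $Z=\sum_{i\le n}\xi_iz_i$, let $V$ be spanned by the $\pi_{\mathcal H_X}\xi_i$. Then
$$\operatorname{dist}(f(X),V)\le\|\pi_{\mathcal H_X}f(X-Z)\|_2\le\|f(X-Z)\|_2,$$
so $X^V\preceq X-Z$.

(ii) Let $W=\operatorname{span}\{f(X):f\in S\}$ and $Y=X-AX$. Since $(AX)^W=0$, for any $V\subset\mathcal H_Y$ of dimension at most $n$ we have
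$$X^S=Y^W=(Y-Y^V)^W+(Y^V)^W.$$
The first term has rank at most $n$, and the second is $\preceq Y^V$. Apply (i) to $Y$.

(iii) The span of the $f(X)$, $f\in S\cup S'$, is the orthogonal sum of $W$ and the span of the $f(X^S)$, $f\in S'$. This gives the identity. The inequality holds because $X-X^S$ has rank at most $|S|$. ∎

## 3. Two lemmas on volumes

For a finite subset $S$ of a Hilbert space, let $\operatorname{vol}(S)$ be the square root of its Gram determinant, with $\operatorname{vol}(\emptyset)=1$. If $S$ is linearly independent and $s\in S$, put
$$\operatorname{ht}_S(s)=\operatorname{dist}\big(s,\operatorname{span}(S\setminus\{s\})\big)=\frac{\operatorname{vol}(S)}{\operatorname{vol}(S\setminus\{s\})}.$$

**Lemma 2.** If $S$ is linearly independent and $V$ is a finite-dimensional subspace, then
$$|S|-\dim V\le\sum_{s\in S}\frac{\operatorname{dist}(s,V)}{\operatorname{ht}_S(s)}.$$

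*Proof.* Let $(s^*)$ be the dual basis in $W=\operatorname{span}S$. Then $\|s^*\|=1/\operatorname{ht}_S(s)$ and $\pi_W=\sum_s\langle\cdot,s^*\rangle s$. Hence
$$|S|-\dim V\le\operatorname{tr}\big((I-\pi_V)\pi_W\big)=\sum_s\langle(I-\pi_V)s,s^*\rangle .$$
Apply the Cauchy–Schwarz inequality to each term. ∎

**Lemma 3.** Let $K$ be a finite subset of a Hilbert space, and let $\dim V\le n\le m$. There is $S\subset K$ with $|S|\le m$ such that
$$\operatorname{dist}(x,\operatorname{span}S)\le\kappa\operatorname{dist}(x,V)\qquad\text{for every }x\in K.$$

*Proof.* We may assume $\dim\operatorname{span}K>m$. Fix $\eta>0$ and put $\omega(x)=\operatorname{dist}(x,V)+\eta$. Choose an $m$-element set $S\subset K$ maximizing $\operatorname{vol}(S)/\prod_{s\in S}\omega(s)$. It is linearly independent.

Let $x\in K\setminus\operatorname{span}S$ and $S'=S\cup\{x\}$. Comparing $S$ with $S'\setminus\{s\}$ gives
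$$\frac{\omega(s)}{\operatorname{ht}_{S'}(s)}\le\frac{\omega(x)}{\operatorname{ht}_{S'}(x)}\qquad(s\in S').$$
By Lemma 2, $m+1-n\le(m+1)\omega(x)/\operatorname{ht}_{S'}(x)$. That is, $\operatorname{dist}(x,\operatorname{span}S)\le\kappa\omega(x)$. Since $K$ is finite, some $S$ occurs for arbitrarily small $\eta$. ∎

## 4. Proof of Theorem B(a) and (b)

We prove these bounds for an arbitrary bounded set $D\subset E^*$, with the norm replaced by the seminorm $|x|_D=\sup_{f\in D}|f(x)|$. After scaling, $D\subset B_{E^*}$.

### 4.1 Reduction to a finite set, and part (b)

Fix $\eta>0$. Choose a random vector $X_0$ with finitely many values such that $\mathbb E\|X-X_0\|\le\eta$. There are a finite set $D_0\subset D$ and a map $f\mapsto\bar f$ from $D$ to $D_0$ such that $|f-\bar f|\le\eta$ on the values of $X_0$. The seminorm $q(x)=\sup_{f\in D}|(f-\bar f)(x)|$ then satisfies $\mathbb Eq(X)\le3\eta$.

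Put
$$K=\{0\}\cup\{\pm f(X):f\in D_0\}\subset\mathcal H_X,\qquad w(W)=\mathbb E\max_{x\in K}(x-\pi_Wx).$$
For every finite-dimensional $W\subset\mathcal H_X$ we have $w(W)=\mathbb E|X^W|_{D_0}$. Anderson's inequality gives $\mathbb Eq(X^W)\le3\eta$, so
$$w(W)\le\mathbb E|X^W|_D\le w(W)+3\eta .$$
By Lemma 1(i), it therefore suffices to fix $V\subset\mathcal H_X$ with $\dim V\le n$ and to find $S\subset K$ of the required size for which $w(\operatorname{span}S)$ is at most the required multiple of $w(V)$.

For (b), apply Lemma 3 to the difference set $K-K$. The selected differences involve a set $S$ of at most $2m$ elements of $K$, and
$$\operatorname{dist}(x-x',\operatorname{span}S)\le\kappa\operatorname{dist}(x-x',V)\qquad(x,x'\in K).$$
The Sudakov–Fernique inequality gives $w(\operatorname{span}S)\le\kappa\,w(V)$. This proves (b).

This argument spends two functionals on each difference. To prove (a), we make many differences share an endpoint.

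### 4.2 Partitions

Equip $K$ with the pseudometric $\rho(x,x')=\operatorname{dist}(x-x',V)$. Let $\Delta$ be its diameter, and put $\Delta_j=2^{-j}\Delta$. If $\Delta=0$, then $K\subset V$, and a basis of $\operatorname{span}K$ chosen from $K$ gives zero error. So assume $\Delta>0$.

The next lemma is a standard reformulation of (4).

**Lemma 4.** There are successively finer partitions $\mathcal A_0=\{K\},\mathcal A_1,\ldots$ of $K$, and numbers $u_j(A)\ge0$ for $j\ge1$ and $A\in\mathcal A_j$, such that the cells of $\mathcal A_j$ have diameter at most $\Delta_j$ and
$$\sum_{j\ge1}\sum_{A\in\mathcal A_j}e^{-u_j(A)^2/2}\le1,\qquad \sum_{j\ge1}\Delta_j\,u_j(A_j(x))\le Cw(V)\quad(x\in K).$$

*Proof.* Apply (4) to $y_x=x-\pi_Vx$. Let $i_j(x)$ be the least $i$ with $\operatorname{diam}B_i(x)\le\Delta_j$, and put $A_j(x)=B_{i_j(x)}(x)$. The function $i_j$ is constant on $A_j(x)$, so these sets form a partition $\mathcal A_j$. The partitions become finer as $j$ increases.

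Set $u_j(A_j(x))=2(\sqrt j+2^{i_j(x)/2})$. The first sum in the lemma is at most
$$\sum_{j\ge1}\sum_{i\ge0}2^{2^i}e^{-2j-2^{i+1}}\le1.$$
If $j\ge1$ and $i_j(x)=i$, then $i\ge1$ and $\Delta_j<\operatorname{diam}B_{i-1}(x)$. For fixed $i$, these $\Delta_j$ sum to at most $2\operatorname{diam}B_{i-1}(x)$. Hence the second sum is at most
$$4\Delta+4\sum_{i\ge1}2^{i/2}\operatorname{diam}B_{i-1}(x)\le Cw(V),$$
where $\Delta\le Cw(V)$ follows from the term $i=0$ of (4). ∎

### 4.3 A volume functional that rewards clusters

**Proposition 5.** There is $S\subset K$ with $|S|\le m$ and
$$w(\operatorname{span}S)\le C\kappa\big(w(V)+\sqrt\kappa\,\Delta\big).$$

*Proof.* Put $\tau=2\kappa$ and $k=\lfloor\tau\rfloor$. Choose $L\ge1$ with $|K|\Delta_L\le\Delta$. For $S\subset K$ define
$$\operatorname{ex}(S)=\sum_{j=1}^L\sum_{A\in\mathcal A_j}\big(|S\cap A|-k\big)_+,\qquad \Phi(S)=\frac{2^{\operatorname{ex}(S)}\operatorname{vol}(S)}{(\tau\Delta)^{|S|}}.$$
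Let $S$ maximize $\Phi$ over all subsets of $K$. Since $\Phi(\emptyset)=1$, the set $S$ is linearly independent.

**Step 1: $|S|\le m$.** Assume $S\neq\emptyset$. Call a cell of one of $\mathcal A_1,\dots,\mathcal A_L$ *heavy* if it contains more than $k$ elements of $S$. For $s\in S$, the levels $j$ at which $A_j(s)$ is heavy form an initial segment $1,\dots,j(s)$, where $j(s)=0$ is allowed. Removing $s$ lowers $\operatorname{ex}$ by exactly $j(s)$. Thus $\Phi(S)\ge\Phi(S\setminus\{s\})$ gives
$$\operatorname{ht}_S(s)\ge\tau\Delta_{j(s)}. \tag{6}$$

Any two cells are nested or disjoint. So the distinct inclusion-minimal heavy cells are disjoint, and their number $a$ satisfies
$$a\le\frac{|S|}{k+1}<\frac{|S|}\tau.$$
Choose one point, called an anchor, in each of them. Let $V'$ be spanned by $V$ and the anchors.

Every heavy cell contains an anchor. Hence $\operatorname{dist}(s,V')\le\Delta_{j(s)}$ when $j(s)\ge1$. The same holds when $j(s)=0$, because $\operatorname{dist}(s,V)=\rho(s,0)\le\Delta$. Lemma 2 and (6) now give
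$$|S|-n-a\le|S|/\tau .$$
Therefore $|S|(1-1/\kappa)<n$. Since $1-1/\kappa=n/(m+1)$, we get $|S|\le m$.

**Step 2: on each cell the residuals lie near a small subspace.** Write $z_x=x-\pi_{\operatorname{span}S}\,x$. We claim that for $0\le j\le L$ and $A\in\mathcal A_j$ there is a subspace $U_{j,A}\subset\mathcal H_X$ with
$$\dim U_{j,A}\le jk,\qquad \operatorname{dist}(z_x,U_{j,A})\le2\tau\Delta_j\quad(x\in A). \tag{7}$$

Suppose not, and let $b=jk+1$. We can then choose $x_1,\dots,x_b\in A$ successively so that each $z_{x_i}$ is at distance greater than $2\tau\Delta_j$ from the span of its predecessors. The set $B=\{x_1,\dots,x_b\}$ is disjoint from $S$, and
$$\operatorname{vol}(S\cup B)>(2\tau\Delta_j)^b\operatorname{vol}(S).$$
At each of the levels $1,\dots,j$, the set $B$ lies in a single cell. Hence $\operatorname{ex}(S\cup B)\ge\operatorname{ex}(S)+j(b-k)$, and
$$\frac{\Phi(S\cup B)}{\Phi(S)}>2^{(1-j)b}\,2^{j(b-k)}=2^{b-jk}=2.$$
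This contradicts maximality and proves (7).

**Step 3: chaining along these subspaces.** Put
$$F_j(x)=\sum_{i=0}^jU_{i,A_i(x)}.$$
These spaces increase with $j$. We have $F_0(x)=\{0\}$ and $\dim F_j(x)\le kj^2$, and $F_j(x)$ depends only on $j$ and $A_j(x)$. Decompose
$$z_x=\sum_{j=1}^L\big(\pi_{F_j(x)}-\pi_{F_{j-1}(x)}\big)z_x+r_x .$$
By (7), the $j$-th summand is an element of $F_j(x)$ with $L^2$-norm at most $2\tau\Delta_{j-1}=4\tau\Delta_j$. Also $\|r_x\|_2\le2\tau\Delta_L$, so
$$\mathbb E\max_x|r_x|\le 2\tau|K|\Delta_L\le2\tau\Delta.$$

For $A=A_j(x)$, let $G_{j,A}=(\sum_i\xi_i^2)^{1/2}$, where $(\xi_i)$ is an orthonormal basis of $F_j(x)$. Every $\xi\in F_j(x)$ satisfies $|\xi|\le\|\xi\|_2\,G_{j,A}$ almost surely. Put
$$\Theta=\max_{1\le j\le L}\ \max_{A\in\mathcal A_j}\big(G_{j,A}-j\sqrt k-u_j(A)\big)_+ .$$
Concentration and Lemma 4 give, for $t\ge0$,
$$\mathbb P(\Theta>t)\le\sum_{j,A}e^{-(u_j(A)+t)^2/2}\le e^{-t^2/2}.$$
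Thus $\mathbb E\Theta\le2$. Almost surely, for all $x\in K$,
$$|z_x|\le4\tau\sum_{j=1}^L\Delta_j\big(j\sqrt k+u_j(A_j(x))+\Theta\big)+|r_x|\le4\tau\big(2\sqrt k\,\Delta+Cw(V)+\Delta\Theta\big)+|r_x|.$$
Take the maximum over $x$ and then the expectation. ∎

### 4.4 Part (a)

It remains to reduce the diameter before applying Proposition 5. Put
$$r=m-n+1,\qquad b=\lfloor r/2\rfloor,\qquad \theta=\frac{2C_0\,w(V)}{\sqrt{\log(b+2)}}.$$
Take a maximal subset of $K$ that contains $0$ and has mutual $\rho$-distances greater than $\theta$. By Sudakov minoration it has at most $b+1$ elements. Let $V_1$ be spanned by this subset and $V$. Then
$$\dim V_1\le n+b\le m,\qquad w(V_1)\le w(V),\qquad \operatorname{dist}(x,V_1)\le\theta\quad(x\in K).$$

Apply Proposition 5 with $V_1$ and $n+b$ in place of $V$ and $n$. The new diameter is at most $2\theta$, and $\kappa(m,n+b)\le2\kappa(m,n)$. Since $b+2\ge\sqrt{r+1}$, we obtain $S\subset K$ with $|S|\le m$ and
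$$w(\operatorname{span}S)\le C\kappa\Big(1+\sqrt{\kappa/\log(r+1)}\Big)w(V).$$
This proves (a). ∎

## 5. From separate designs to one expansion

Concatenating good designs of sizes $1,2,4,\dots$ wastes a constant factor in the number of terms. To lose only $1+\varepsilon$, we choose each block so that it remains useful at later stages.

**Proposition 6.** Let $\nu$ be a gauge, $D\subset E^*$, $0<\varepsilon\le1$ and $\delta=\varepsilon/5$. Suppose that for some $\Gamma\ge1$,
$$g^\nu_{\lfloor(1+\delta)n\rfloor}(Y)\le\Gamma\,\ell_n^\nu(Y)\qquad\text{for all Gaussian vectors $Y$ in $E$ and all }n\ge1. \tag{8}$$
Put $J=\lceil\log(1/\delta)/\log(1+\delta)\rceil$ and $\Lambda=8\Gamma J^2$. Suppose that the numbers $\ell_n^\nu(X)$ are positive and tend to $0$. Then there is a sequence $(f_k)$ in $D$, with the $f_k(X)$ linearly independent, such that
$$\nu(X-P_mX)\le\Lambda^J\ell_n^\nu(X)\qquad\text{for all }n\ge1,\ m\ge\lfloor(1+\varepsilon)n\rfloor .$$

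We omit the superscript $\nu$ until the end of the proof. The following lemma says that $(1+\delta)b$ functionals can lower the required rank by $b$ at $J$ accuracy levels simultaneously.

**Lemma 7.** Assume (8). Let $1\le b=n_1\le\dots\le n_J$, and let $Y$ satisfy $\ell_n(Y)>0$ for all $n$. There is $S\subset D$ with $|S|\le(1+\delta)b$ and
$$\ell_{n_i-b}(Y^S)\le\Lambda\,\ell_{n_i}(Y)\qquad(1\le i\le J).$$

*Proof.* Put $a_i=\ell_{n_i}(Y)$, so that $a_1\ge\dots\ge a_J>0$. The space $\mathcal H_Y$ is infinite-dimensional. By Lemma 1(i), choose $U_i\subset\mathcal H_Y$ of dimension exactly $n_i$ with $\nu(Y^{U_i})\le2a_i$.

We first make these spaces nested. Let $V_J=U_J$. For $i=J-1,\dots,1$, let $V_i$ be an $n_i$-dimensional subspace of $V_{i+1}$ containing $\pi_{V_{i+1}}U_i$. For $\xi\in\mathcal H_Y$,
$$\operatorname{dist}(\xi,V_i)^2=\operatorname{dist}(\xi,V_{i+1})^2+\operatorname{dist}(\pi_{V_{i+1}}\xi,V_i)^2\le\operatorname{dist}(\xi,V_{i+1})^2+\operatorname{dist}(\xi,U_i)^2 .$$
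So $Y_i:=Y^{V_i}$ is dominated, in the order $\preceq$, by a sum of independent copies of $Y^{U_i},\dots,Y^{U_J}$. Hence $\nu(Y_i)\le2Ja_i$. Moreover, $Z=Y-Y_1$ has rank at most $b$, and $Y_1-Y_i$ has rank at most $n_i-b$.

Take mutually independent copies $\tilde Z,\tilde Y_1,\dots,\tilde Y_J$ of $Z,Y_1,\dots,Y_J$, and form
$$\tilde Y=a_J^{-1}\tilde Z+\sum_{i=1}^Ja_i^{-1}\tilde Y_i .$$
Then $\ell_b(\tilde Y)\le2J^2$. By (8), there is $S\subset D$ with $|S|\le(1+\delta)b$ and $\nu(\tilde Y^S)\le4\Gamma J^2=\Lambda/2$.

We can write $\tilde Y^S=B\tilde Y$, where $Bx=x-\sum_{f\in S}f(x)z_f$ for suitable $z_f\in E$. Each independent summand of $B\tilde Y$ is $\preceq B\tilde Y$. Therefore
$$\nu(BZ)\le\tfrac12\Lambda a_J,\qquad \nu(BY_i)\le\tfrac12\Lambda a_i .$$
Now $BY=B(Y_1-Y_i)+(BZ+BY_i)$, and the first term has rank at most $n_i-b$. By Lemma 1(ii),
$$\ell_{n_i-b}(Y^S)\le\ell_{n_i-b}(BY)\le\nu(BZ+BY_i)\le\Lambda a_i .\qquad∎$$

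*Proof of Proposition 6.* Let $N_0=0$ and $N_j=N_{j-1}+1+\lfloor\delta N_{j-1}\rfloor$. Then
$$(1+\delta)N_{j-1}\le N_j\le(1+\delta)N_{j-1}+1.$$
Put $X_0=X$. At stage $j\ge1$, apply Lemma 7 to $X_{j-1}$ with $n_i=N_{j-1+i}-N_{j-1}$. Call the resulting set $S_j$, and put $X_j=X_{j-1}^{S_j}$. By Lemma 1(iii), $X_j=X^{S_1\cup\dots\cup S_j}$ and all $\ell_n(X_j)$ are positive, so the construction can continue. It gives
$$\ell_{N_t-N_j}(X_j)\le\Lambda\,\ell_{N_t-N_{j-1}}(X_{j-1})\qquad(j\le t\le j+J-1). \tag{9}$$

Fix $t$, and put $s=\max(t-J,0)$ and $M_t=N_t-N_s$. The choice of $J$ gives $N_s\le\delta N_t$, so $M_t\ge(1-\delta)N_t$. Use (9) for $j=t,t-1,\dots,s+1$, and then Lemma 1(ii):
$$\nu(X_t)=\ell_0(X_t)\le\Lambda^J\ell_{M_t}(X_s)\le\Lambda^J\ell_{M_t}(X). \tag{10}$$
Only the last $J$ stages contribute to the constant.

Given $n\ge1$, let $t$ be the least index with $M_t\ge n$. Then $(1-\delta)N_{t-1}\le n-1$, so $N_t\le\frac{1+\delta}{1-\delta}n$. Consequently
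$$|S_1|+\dots+|S_t|\le(1+\delta)N_t\le\frac{(1+\delta)^2}{1-\delta}\,n\le(1+\varepsilon)n. \tag{11}$$

List the elements of $S_1,S_2,\dots$ in order. Delete each $f$ for which $f(X)$ lies in the span of the preceding variables. The remaining sequence is infinite, because $\nu(X_t)\to0$ by (10), while every $\ell_m(X)$ is positive. For $m\ge\lfloor(1+\varepsilon)n\rfloor$, (11) gives $X-P_mX\preceq X_t$. Now (10) completes the proof. ∎

### Proof of Theorem A

We have $\kappa(\lfloor(1+\delta)n\rfloor,n)\le(1+\delta)/\delta$. Thus Theorem B(a) gives (8) for $\nu=\mathbb E\|\cdot\|$, with $\Gamma=C\delta^{-3/2}$.

Since $D$ is norming, exchanging suprema gives
$$\sigma(Y)=\sup_{\|\xi\|_2\le1}\|\mathbb E[\xi Y]\|=\sup_{f\in D}\|f(Y)\|_2 .$$
So (1), applied to $A=\{f(Y):f\in D\}$, gives (8) for $\nu=\sigma$, with $\Gamma=(1+\delta)/\delta$.

Next, $\sigma(Y)\le\sqrt{\pi/2}\,\mathbb E\|Y\|$, so $d_n\le\sqrt{\pi/2}\,\ell_n$. Lemma 2, applied to $n+1$ linearly independent variables $f(X)$, shows that $d_n>0$. Also $\ell_n\to0$, because the expansion of $X$ in any orthonormal basis of $H(\gamma)$ converges almost surely and in every $L^p(\Omega;E)$, $p<\infty$ [Bo, §3.5].

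Proposition 6 therefore gives sequences satisfying (2) and (3). Interleaving them, and deleting dependent terms, gives the simultaneous statement.

For each of these sequences, $\sigma(X-P_mX)\to0$. Hence $\|R-R_m\|\to0$, and $(h_k^*(X))$ is an orthonormal basis of $\mathcal H_X$. Its isometric image $(h_k)$ is an orthonormal basis of $H(\gamma)$, and so $P_mX\to X$ almost surely. This is (KL). ∎

## 6. Proof of Theorem C

**The case $p=\infty$.** Let $(x_i)$ be dense in $E$. The set
$$T_0=\{t:\ |x_i(t)|\le\|x_i\|_{L_\infty}\text{ for all }i\}$$
has full measure. By continuity, $\|x\|_{L_\infty}=\sup_{t\in T_0}|x(t)|$ for every $x\in E$. The evaluations at points of $T_0$ thus form a bounded subset of $E^*$, and §4 applies to it.

**The case $p<\infty$.** The map $t\mapsto X(t)$ takes values in the separable space $\mathcal H_X$. It is measurable, since $\langle X(t),\xi\rangle=\mathbb E[\xi X](t)$. Choose points $t_i$ such that the $X(t_i)$ are dense in its range. Put
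$$K_N=\{0,X(t_1),\dots,X(t_N)\},\qquad \eta_N(t)=\min_{x\in K_N}\|X(t)-x\|_2 .$$
Then $\eta_N(t)\to0$ and $\eta_N(t)\le\|X(t)\|_2$. By (5) and dominated convergence, $\eta_N\to0$ in $L_p(\mu)$.

Let $V\subset\mathcal H_X$ have dimension at most $n$. Lemma 3, applied to $K_N$, gives a space $W$ spanned by at most $m$ variables $X(t_i)$ such that
$$\operatorname{dist}(X(t),W)\le\kappa\operatorname{dist}(X(t),V)+(1+\kappa)\eta_N(t)\qquad(t\in T).$$
Take $L_p$-norms, use (5), and let $N\to\infty$. This gives $g_m\le\kappa\,\nu_p(X^V)$, and Lemma 1(i) gives $g_m\le\kappa\ell_n$.

In both cases (8) holds with $\Gamma$ depending only on $\delta$, and $\ell_n\to0$ as before. Proposition 6 gives the sequence of points. ∎

## 7. Sharpness and the greedy rule

### Proof of Theorem B(c)

We use independent copies of the standard example for $m=n$ in the worst-case setting [NW, §2].

Let $r=m-n+1$. Split $n+2r$ coordinates into $2r$ blocks of sizes $a_1,\dots,a_{2r}$, as equal as possible. Since $\kappa=1+n/r$,
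$$a_b\ge1+\lfloor n/(2r)\rfloor\ge\max\{1,n/(2r)\}\ge\kappa/3 .$$
With independent standard normal variables $\zeta_{b,i}$ and $\eta_b$, and a large number $M$, put
$$X_{b,i}=M\Big(\zeta_{b,i}-\frac1{a_b}\sum_{l=1}^{a_b}\zeta_{b,l}\Big)+\eta_b\qquad(1\le i\le a_b).$$
The first term defines a vector of rank $\sum_b(a_b-1)=n$. Writing $\mu_r=\mathbb E\max_{b\le r}|\eta_b|$, we get $\ell_n(X)\le2\mu_r$. Also $\ell_n(X)>0$, because the covariance of $X$ is nonsingular.

A set $S$ of at most $m$ coordinates omits at least $r+1$ coordinates. Suppose it omits two in the same block. Their difference is independent of all the other coordinates and has variance $2M^2$. Hence $\mathbb E\|X^S\|\ge M/\sqrt\pi$.

Otherwise, at least $r$ blocks have exactly one omitted coordinate. A block of size $a$ has covariance $M^2(I-Q)+aQ$, where $Q$ is the orthogonal projection onto the constant vectors. The conditional variance of one coordinate given the others is the reciprocal of a diagonal entry of the inverse matrix. For $M\ge a$ it is
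$$\big(M^{-2}(1-1/a)+a^{-2}\big)^{-1}\ge a^2/2 .$$
Residuals in different blocks are independent, so $\mathbb E\|X^S\|\ge\kappa\mu_r/(3\sqrt2)$.

For large $M$, both cases give $g_m(X)\ge\kappa\,\ell_n(X)/(6\sqrt2)$, and $6\sqrt2<9$. ∎

Appending small independent coordinates makes this example infinite-dimensional in $c_0$. This does not decrease $g_m$, and it increases $\ell_n$ by as little as we wish. Since $\kappa(n,n)=n+1$, inequality (2) cannot hold with $\varepsilon=0$. Letting $n\to\infty$ also shows that $C_\varepsilon\ge(1+\varepsilon)/(9\varepsilon)$.

### Proof of Theorem D

**Upper bound.** The set $\mathcal F=\{f(X):f\in B_{E^*}\}$ is compact in $\mathcal H_X$. By Lemma 1(i), its Kolmogorov widths are $d_n(X)\le\sqrt{\pi/2}\,\ell_n(X)=O(n^{-\alpha})$.

The rule of [BC] selects an element of $\mathcal F$ farthest from the span of those already selected. For a compact subset of a Hilbert space with widths $O(n^{-\alpha})$, the largest distance remaining after $m$ such steps is $O(m^{-\alpha})$ [B+; DPW, Corollary 3.3]. So $Y=X-P_mX$ satisfies $\sigma(Y)=O(m^{-\alpha})$.

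If $V\subset\mathcal H_Y$ has an orthonormal basis $(\xi_i)$ with at most $k$ elements, then
$$\|Y-Y^V\|\le\sigma(Y)\Big(\sum_i\xi_i^2\Big)^{1/2}.$$
By Lemma 1(i),(ii),
$$\mathbb E\|Y\|\le\sqrt k\,\sigma(Y)+\ell_k(Y)\le\sqrt k\,\sigma(Y)+\ell_k(X).$$
Taking $k=\lceil m^{2\alpha/(2\alpha+1)}\rceil$ gives the bound $O(m^{-\alpha'})$.

**Lower bound.** Let $E=c_0\oplus_\infty\ell_2$ and
$$X=\big((a_k\zeta_k)_k,\ (b_k\zeta_k')_k\big),\qquad a_k=\frac{k^{-\alpha}}{\sqrt{\log(k+1)}},\quad b_k=k^{-\alpha-1/2},$$
with independent standard normal $\zeta_k,\zeta_k'$. We have $\mathbb E\sup_k|\zeta_k|/\sqrt{\log(k+1)}<\infty$ and $\sum_{k>n}b_k^2=O(n^{-2\alpha})$. Keeping $n$ coordinates of each component therefore gives $\ell_{2n}(X)=O(n^{-\alpha})$.

Suppose that the first $i$ coordinates of the first component and the first $j$ of the second have been selected. A functional $(u,v)$ with $\|u\|_1+\|v\|_2\le1$ has residual variance
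$$\sum_{k>i}a_k^2u_k^2+\sum_{k>j}b_k^2v_k^2\le\max(a_{i+1},b_{j+1})^2 .$$
Both sequences decrease strictly. Hence equality requires $(u,v)$ to be, up to sign, the next coordinate functional of a component attaining the maximum. By induction, every greedy sequence selects coordinates in order of decreasing variance.

Suppose that after $m$ steps it has selected $j$ coordinates of the second component. If $j\ge1$, then $b_j\ge a_m$. In all cases, $j+1\le Ca_m^{-2/(2\alpha+1)}$. By the equivalence of Gaussian moments,
$$\mathbb E\|X-P_mX\|\ge c\Big(\sum_{k>j}b_k^2\Big)^{1/2}\ge c_\alpha(j+1)^{-\alpha}\ge c_\alpha'\,a_m^{2\alpha/(2\alpha+1)} .$$
This is the stated bound. ∎

An isometric embedding of $E$ into $C[0,1]$ leaves $\mathcal F$ unchanged, by the Hahn–Banach theorem. So the same loss occurs for maximum-variance kriging of a continuous Gaussian process on $[0,1]$, while Theorem A supplies points that attain the rate $m^{-\alpha}$.
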